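# Polynomial-Delay Enumeration of Minimal Explanations and of the Circuits of a Binary Matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of listing the subset-minimal explanations of a propositional abduction problem. For knowledge bases built from affine connectives, this contains the problem of listing the circuits of a binary matroid. That problem is known to be solvable in incremental polynomial time, and whether it admits polynomial delay has been a long-standing question. We give a randomized algorithm with polynomial delay. It never outputs a wrong or repeated solution, its delay is bounded in every run, and it lists all solutions except with exponentially small probability. The same guarantee follows for the minimal words of a binary linear code, the minimal models of an affine formula, and the maximal satisfiable subsystems of a linear system over GF(2). We then classify the enumeration of minimal explanations for all finite sets of connectives, for symmetric and positive abduction, and for four kinds of manifestations. In each case either the minimal explanations can be listed with randomized polynomial delay, or deciding whether one exists is already NP-hard or coNP-hard.

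## 1 Introduction

Abduction asks for hypotheses that are consistent with a knowledge base and, together with it, entail an observation. For propositional knowledge bases, the existence of such an explanation is $\Sigma_2^p$-complete [EG95]. The sources of this hardness have been located both in Schaefer's framework [CZ06, NZ08] and, by Creignou, Schmidt and Thomas [CST12], in Post's framework, where formulae may only use connectives from a fixed set $B$.

In applications such as diagnosis one wants to see the competing explanations, and only those without superfluous hypotheses. This leads to the problem of listing the subset-minimal explanations, studied for Horn theories by Eiter and Makino [EM07]. As there may be exponentially many, the usual standard of efficiency is *polynomial delay* between consecutive outputs [JYP88].

In Post's framework, the only tractable cases of abduction that are not trivial are the affine ones, where the knowledge base is a system of linear equations over $\mathbb F_2$ [Zan03, CST12]. It is noted in [CST12] that *all* symmetric explanations can then be listed with polynomial delay. For *minimal* explanations the situation is different. They include, as a special case, the circuits through a given element of an arbitrary binary matroid.

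Listing circuits is a basic problem of enumeration complexity. Polynomial delay is classical for the cycles and the minimal cuts of a graph [RT75, TSOA80], and it is known for represented matroids of bounded branch-width [Str11]. For general matroids, Seymour [Sey94] and Khachiyan, Boros, Elbassioni, Gurvich and Makino [KBE+05] gave algorithms running in incremental polynomial time. The algorithm of [KBE+05] combines pairs of circuits already found, so its time is at least quadratic in the number of outputs. The problem is a standard example of incremental polynomial time [CS19, Str23], and Mary and Strozecki [MS19] record polynomial delay as an important open question even for binary matroids. Creignou, Defrain, Olive and Vilmin [CDOV25] meet the same barrier for the maximal satisfiable subsystems of a linear system, and obtain polynomial delay when each equation has at most two variables. Plain backtracking fails, because deciding whether a partial assignment extends to a minimal model of an affine formula is NP-complete [DH03].

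We answer this question for randomized algorithms: **the circuits of a binary matroid can be listed with polynomial delay** (Theorem 4.1 and Corollary 4.7). The algorithm can also restrict its output by a bounded number of parity conditions, at no cost for the circuits it leaves out. We need this to keep explanations consistent with the knowledge base. It also yields polynomial delay for the circuits through any fixed number of given elements. Already for two elements, incremental polynomial time is mentioned as open for general matroids in [GMPP16]. From Theorem 4.1 we derive a complete classification of the enumeration of minimal explanations in Post's framework (Theorems 5.1 and 5.2).

The algorithm does not move from one circuit to another. We attach a polynomial to each circuit and prove an identity showing that, modulo 2, the useless combinations of two circuits cancel. As a result we can hash the unknown circuits into $2^k$ buckets and compute a weighted sum for every bucket, at polynomial cost per bucket. A typical nonempty bucket then reveals one circuit.

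Several ingredients are borrowed. Cancellation in characteristic two combined with the isolation lemma [MVV87] is familiar from graph algorithms; see [CNP+11] and, for cycles through given elements, [BHT12]. Our recurrence has the shape of the Dreyfus–Wagner recurrence [DW71] and is evaluated by fast subset convolution [BHKK07]. Recovering an unknown set from hashed sums is in the spirit of [VV86, CH02], and buffering outputs to even out the delay is standard [JYP88, CS19].

Section 2 fixes notation and Section 3 defines the abduction problems. Section 4 proves the main theorem. Section 5 applies it to abduction, Section 6 tabulates the classification, and Section 7 says what remains open.

## 2 Preliminaries

**Complexity theory.** We use the RAM model. The *delay* of an enumeration algorithm is the longest time it spends before the first output, between two outputs, or after the last output. A problem has *randomized polynomial delay* if some randomized algorithm, given an instance and an integer $s\ge1$, has the following properties:

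1. In every run it outputs only solutions, and none twice.
2. In every run its delay is bounded by a fixed polynomial in the instance size and $s$.
3. With probability at least $1-2^{-s}$ it outputs all solutions.

Memory is not restricted. An algorithm is *output-polynomial* if its total time is polynomial in the sizes of the input and the output.

We use two published tools. We write $[n]=\{1,\dots,n\}$.

**Lemma 2.1 (isolation [MVV87]).** *Let $\mathcal F$ be a nonempty family of subsets of $[n]$, and draw weights $\omega_1,\dots,\omega_n$ independently and uniformly from $[\Omega]$. With probability at least $1-n/\Omega$, exactly one member of $\mathcal F$ has minimum total weight.*

**Lemma 2.2 (subset convolution [BHKK07]).** *Let $f,g$ map the subsets of $[k]$ to a commutative ring. The sums $\sum_{S\subseteq T}f(S)g(T\setminus S)$, for all $T\subseteq[k]$, can be computed with $O(k^22^k)$ ring operations. Multiplications are applied only to sums of input values.*

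**Clones of Boolean functions.** For a finite set $B$ of Boolean functions, a *$B$-formula* has all its connectives in $B$, and $[B]$ is the clone generated by $B$. We name the clones of Post's lattice [Pos41] as in [CST12].

- $\mathsf M$ and $\mathsf L$ consist of the monotonic and the affine functions.
- $\mathsf V=[\vee,0,1]$, $\mathsf V_2=[\vee]$, $\mathsf E=[\wedge,0,1]$ and $\mathsf N=[\neg,0,1]$.
- The subclones of $\mathsf L$ not contained in $\mathsf N$ are $\mathsf L$, $\mathsf L_0=[x\oplus y]$, $\mathsf L_1=[x\oplus y\oplus1]$, $\mathsf L_2=[x\oplus y\oplus z]$ and $\mathsf L_3=[x\oplus y\oplus z\oplus1]$.

If $[B]$ lies in $\mathsf L$, $\mathsf V$ or $\mathsf E$, then a $B$-formula is equivalent to a linear equation, a positive clause or a positive term, respectively, or to a constant. This normal form is found by evaluating the formula at linearly many points.

**Codes and matroids.** A *code* is a linear subspace $\mathcal C\subseteq\mathbb F_2^n$, given by a basis. A nonzero word of $\mathcal C$ is *minimal* if its support does not properly contain the support of another nonzero word.

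A word $x$ with $x_i=1$ is minimal as soon as it is minimal among the words whose $i$-th coordinate is 1. Indeed, if a nonzero word $y$ has smaller support, then so does $x+y$, and one of the two has a 1 in position $i$.

A binary matroid is given by a matrix over $\mathbb F_2$. Its *circuits* are the supports of the minimal words of the kernel. Its *cocircuits* are the supports of the minimal words of the row space, and its *hyperplanes* are the complements of the cocircuits.

## 3 The Abduction Problem

An instance is a triple $(\Gamma,A,\varphi)$. Here $\Gamma$ is a finite set of $B$-formulae, $A$ is a set of variables of $\Gamma$, and the *manifestation* $\varphi$ is a formula over the other variables of $\Gamma$. A set $E$ of literals over $A$ is an *explanation* if $\Gamma\wedge E$ is satisfiable and $\Gamma\wedge E\models\varphi$. It is *minimal* if no proper subset is an explanation. *Symmetric* abduction allows all literals over $A$, while *positive* abduction requires $E\subseteq A$.

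A parameter $\mathcal M$ restricts the manifestation to a positive literal (PQ), a positive clause (PC), a positive term (PT) or a $B$-formula (F). The existence problems are denoted by $\mathrm{ABD}(B,\mathcal M)$ and $\text{P-ABD}(B,\mathcal M)$. We write $\text{Enum-ABD}(B,\mathcal M)$ and $\text{Enum-P-ABD}(B,\mathcal M)$ for the problems of listing the minimal explanations.

**Example 3.1.** Let $g_1,\dots,g_n,b\in\mathbb F_2^r$. Let $\Gamma$ consist of the equations $x_i\oplus(g_i\cdot y)=1$ and $q\oplus(b\cdot y)=1$, where $y$ is a tuple of $r$ further variables. A set of hypotheses $x_i$ explains $q$ if and only if the corresponding vectors $g_i$ span $b$. The minimal positive explanations thus correspond to the circuits through $b$ in the matroid on $g_1,\dots,g_n,b$.

Our lower bounds rest on the following part of the known classification.

**Theorem 3.2 ([CST12]).** *Let $\mathcal M\in\{\mathrm{PQ},\mathrm{PC},\mathrm{PT},\mathrm F\}$.*

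1. *$\mathrm{ABD}(B,\mathcal M)$ is NP-hard if $[B]$ is contained in none of $\mathsf V,\mathsf E,\mathsf L$. For $\mathcal M=\mathrm{PT}$ it is also NP-hard if $\mathsf V_2\subseteq[B]\subseteq\mathsf V$.*
2. *$\text{P-ABD}(B,\mathcal M)$ is coNP-hard if $[B]$ is contained in neither $\mathsf M$ nor $\mathsf L$. For $\mathcal M=\mathrm F$ it is coNP-hard whenever $[B]$ is contained in none of $\mathsf V,\mathsf E,\mathsf L$. For $\mathcal M=\mathrm{PT}$ it is NP-hard if $[B]\in\{\mathsf L,\mathsf L_0,\mathsf L_3\}$.*

## 4 The complexity of enumerating minimal words

A *filter of width $p$* is a disjunction of conjunctions, each consisting of at least one and at most $p$ equations $\lambda(x)=1$, where $\lambda$ is a linear form.

**Theorem 4.1.** *There is a randomized algorithm that, given a code $\mathcal C$, a filter of width $p$ and an integer $s\geq 1$, lists the minimal words of $\mathcal C$ that satisfy the filter. In every run it outputs only such words, each at most once, and its delay is at most $2^p$ times a polynomial in the input size and $s$. With probability at least $1-2^{-s}$ it outputs all of them.*

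We prove the theorem in three steps: a recurrence, its use for hashing, and the algorithm itself.

Assume that $\mathcal C$ has dimension $r\ge1$, and let $v_1,\dots,v_n$ be the columns of an $r\times n$ generator matrix. They span $V=\mathbb F_2^r$. We identify a functional $\ell\in V^*$ with a column vector, so that $\ell(x)=\ell\cdot x$, and also with the word $(\ell(v_e))_{e\in[n]}$. Each equation of the filter then reads $\ell(c)=1$ for some $c\in V$.

The support of $\ell'$ lies inside that of $\ell$ exactly when $\ell'$ vanishes on all $v_e\in\ker\ell$. Hence $\ell\ne0$ is minimal if and only if the columns lying in $\ker\ell$ span $\ker\ell$.

### 4.1 A recurrence modulo two

We compute in $\mathbb F_2[w_1,\dots,w_n]$ and write $w^I=\prod_{e\in I}w_e$. We call $I\subseteq[n]$ a basis of a subspace $U$ if the family $(v_e)_{e\in I}$ is one, and we write $J+x$ for the family $(v_e)_{e\in J}$ extended by the vector $x$. Put

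$$Z^U=\sum_{I\text{ basis of }U}w^I,\qquad Z^U_x=\sum_{J+x\text{ basis of }U}w^J .$$

We abbreviate $Z=Z^V$ and $Z_x=Z^V_x$. For $\ell\neq0$ we put $\tau(\ell)=Z^{\ker\ell}$ and $\tau_x(\ell)=Z^{\ker\ell}_x$, and we set $\tau(0)=0$. Thus $\tau(\ell)\ne0$ if and only if $\ell$ is minimal. An independent set $I$ of size $r-1$ is a basis of $\ker\ell$ for exactly one $\ell\neq 0$, which we denote by $\ell_I$. It follows that $Z_x=\sum_\ell\tau(\ell)\ell(x)$.

The first lemma is the central one. It expresses the hyperplanes through $x$ by sums of two hyperplanes avoiding $x$.

**Lemma 4.2.** *For all $x\in V$ and all nonzero $u\in V^*$,*

$$Z\,\tau_x(u)=(1+u(x))\,Z_x\,\tau(u)+\sum_{\substack{\{\ell,\ell'\}:\ \ell+\ell'=u\\ \ell(x)=\ell'(x)=1}}\tau(\ell)\,\tau(\ell'),\tag{1}$$

*where the sum ranges over unordered pairs.*

*Proof.* If $x=0$ or $u(x)=1$, every term is zero. So assume $x\ne0$ and $u(x)=0$.

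Each term of (1) is a product of two multilinear polynomials. We may therefore compare the coefficients of a monomial $w^S(w^D)^2$ with $S\cap D=\emptyset$. It arises from pairs of index sets that both contain $D$ and that partition $S$. No term contains it unless $D+x$ is independent and lies in $\ker u$. In that case we pass to the quotient of $V$ by the span of the $v_e$ with $e\in D$. This preserves all the coefficients in question, as well as the conditions $x\neq0$, $u\neq 0$ and $u(x)=0$. So we may assume $D=\emptyset$. Both sides of (1) are homogeneous of degree $2r-2$, so we may also assume $|S|=2r-2$.

Choose a basis $u,f_1,\dots,f_{r-2},h$ of $V^*$ with $f_j(x)=0$ for all $j$ and $h(x)=1$. View each functional $f$ as the row $(f(v_e))_{e\in S}$. Rows are multiplied coordinatewise, and $\mathbf 1$ is the all-ones row. Let $\mathbf f$ be the list $f_1,\dots,f_{r-2}$. Multiplying a list by a row means multiplying each of its members.

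Say that a list of $d$ rows *detects* the $d$-subsets of $S$ on which its minor equals 1. We need five such lists.

| List | Sets detected |
|---|---|
| $u,\mathbf f,h$ | bases of $V$ |
| $u,\mathbf f$ | sets $I$ such that $I+x$ is a basis of $V$ |
| $(\mathbf 1+u)(\mathbf f,h)$ | bases of $\ker u$ |
| $(\mathbf 1+u)\mathbf f$ | sets $J$ such that $J+x$ is a basis of $\ker u$ |
| $(\mathbf 1+\ell)(u,\mathbf f)$, where $\ell(x)=1$ | bases of $\ker\ell$ |

Indeed, without the factors in front, these lists are coordinate systems on $V$, $V/\langle x\rangle$, $\ker u$, $\ker u/\langle x\rangle$ and $\ker\ell$. A factor $\mathbf 1+\ell$ replaces the columns outside $\ker\ell$ by zero.

Write $\det(\cdots)$ for the determinant of a list of $2r-2$ rows; their order is irrelevant over $\mathbb F_2$. By Laplace expansion, the determinant of two concatenated lists counts, modulo 2, the partitions of $S$ into a set detected by the first list and a set detected by the second. The coefficients of $w^S$ in $Z\tau_x(u)$ and in $Z_x\tau(u)$ are therefore

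$$\det(u,\mathbf f,h,(\mathbf 1+u)\mathbf f)=\det(u,\mathbf f,h,u\mathbf f)$$

and

$$\det(u,\mathbf f,(\mathbf 1+u)h,(\mathbf 1+u)\mathbf f)=\det(u,\mathbf f,h+uh,u\mathbf f).$$

Their sum is

$$\det(u,\mathbf f,uh,u\mathbf f).\tag{2}$$

Each pair in (1) can be written uniquely as $\{\ell,\ell+u\}$ with $\ell=h+g$ and $g$ in the span $G\subseteq V^*$ of $\mathbf f$. The coefficient of $w^S$ in $\tau(\ell)\tau(\ell+u)$ is

$$\begin{aligned}\det\big((\mathbf 1+\ell)(u,\mathbf f),\ (\mathbf 1+\ell+u)(u,\mathbf f)\big)&=\det\big((\mathbf 1+\ell)u,\ (\mathbf 1+\ell)\mathbf f,\ u,\ u\mathbf f\big)\\&=\det\big(uh,\ (\mathbf 1+h+g)\mathbf f,\ u,\ u\mathbf f\big).\end{aligned}$$

For the first equality, add the first half of the rows to the second half and use $uu=u$. For the second, note that $(\mathbf 1+\ell)u=u+uh+ug$ and that $ug$ lies in the span of $u\mathbf f$.

Now expand along the rows $(\mathbf 1+h+g)\mathbf f$. Their minor on a set $J$ is 1 exactly when $\mathbf f$ detects $J$ and $g$ agrees with $h$ on $J$. If $\mathbf f$ detects $J$, exactly one $g\in G$ agrees with $h$ on $J$. Summing over $g\in G$ thus replaces these rows by $\mathbf f$, and we obtain (2). ∎

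**Lemma 4.3.** *For every subspace $U\subseteq V$,*

$$\sum_{e:\,v_e\in U}w_e^2\,Z^U_{v_e}\,v_e=Z^U\sum_{e:\,v_e\in U}w_e\,v_e .$$

*Proof.* The polynomial $Z^U+w_eZ^U_{v_e}$ is the sum of $w^I$ over the bases $I$ of $U$ that avoid $e$. So the two sides add up to $\sum w^{I\cup\{e\}}v_e$, taken over the bases $I$ of $U$ and the $e\notin I$ with $v_e\in U$. Fix the set $K=I\cup\{e\}$. It contains a unique circuit, and $K\setminus\{e'\}$ is a basis of $U$ exactly when $e'$ lies on that circuit. The vectors of a circuit sum to zero over $\mathbb F_2$, so the coefficient of $w^K$ vanishes. ∎

Let $a_1,\dots,a_k\in V$ be arbitrary. For $S\subseteq[k]$ define

$$\chi_S(\ell)=\prod_{i\in S}\ell(a_i),\qquad F_S=\sum_{\ell}\tau(\ell)\,\chi_S(\ell)\,\ell .$$

Each $F_S$ is a vector of $r$ polynomials. Let $\Lambda=\sum_ew_ev_ev_e^{\top}$. The Cauchy–Binet formula gives

$$\det\Lambda=Z,\qquad \operatorname{adj}\Lambda=\sum_\ell\tau(\ell)\,\ell\,\ell^{\top},$$

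because the maximal minors of an $r\times(r-1)$ matrix with columns $(v_e)_{e\in I}$ form the vector $\ell_I$ if $I$ is independent, and vanish otherwise.

**Proposition 4.4.** *We have $F_{\{i\}}=(\operatorname{adj}\Lambda)\,a_i$. For $|T|\ge2$,*

$$Z^2F_T=(\operatorname{adj}\Lambda)\sum_{e}w_e^2\,Q_T(v_e)\,v_e,\qquad\text{where}\quad Q_T(x)=\sum_{\{S,S'\}}(F_S\cdot x)(F_{S'}\cdot x)\tag{3}$$

*and $\{S,S'\}$ ranges over the unordered partitions of $T$ into two nonempty sets.*

*Proof.* The first claim follows from the formula for $\operatorname{adj}\Lambda$. For the second, put $m_T=\sum_u\tau(u)\chi_T(u)$. Multiply (1) by $\chi_T(u)$ and sum over $u\ne0$. The first term on the right becomes $Z_x(m_T+F_T\cdot x)$.

For the second term, expand $\chi_T(\ell+\ell')=\sum_{S\subseteq T}\chi_S(\ell)\chi_{T\setminus S}(\ell')$ and fix some $t\in T$. Summing over unordered pairs and all $S$ is the same as summing over ordered pairs $\ell\ne\ell'$ and the sets $S$ containing $t$. We may add the pairs with $\ell=\ell'$, since each contributes $2^{|T|-1}$ equal summands, an even number. The second term therefore becomes

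$$\sum_{t\in S\subseteq T}(F_S\cdot x)(F_{T\setminus S}\cdot x)=Q_T(x)+(F_T\cdot x)\,Z_x,$$

where we used $F_\emptyset\cdot x=Z_x$. Altogether,

$$Z\sum_{u\neq0}\chi_T(u)\,\tau_x(u)=Z_x\,m_T+Q_T(x).\tag{4}$$

Put $x=v_e$ in (4), multiply by $w_e^2v_e$ and sum over $e$. Let $y=\sum_ew_ev_e$. By Lemma 4.3 for $U=\ker u$, the left side becomes

$$Z\sum_{u}\chi_T(u)\,\tau(u)\sum_ew_e(1+u(v_e))\,v_e=Z\,m_T\,y+Z\Lambda F_T .$$

By Lemma 4.3 for $U=V$, the right side becomes $Z\,m_T\,y+\sum_ew_e^2Q_T(v_e)v_e$. Hence $Z\Lambda F_T=\sum_ew_e^2Q_T(v_e)v_e$, and multiplying by $\operatorname{adj}\Lambda$ gives (3). ∎

### 4.2 Hashing the minimal words

Let $\Omega$ be the power of two with $16n\le\Omega<32n$. Given weights $\omega\in[\Omega]^n$, we substitute $w_e=z^{\omega_e}$ and compute in $\mathbb F_2[z]$. Vectors $a_1,\dots,a_k\in V$ define the hash function $\pi(\ell)=(\ell(a_1),\dots,\ell(a_k))$.

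Consider one conjunction of the filter, say $\ell(c_1)=\dots=\ell(c_{p'})=1$ with $1\le p'\le p$. Its *bucket* $b\in\mathbb F_2^k$ consists of the minimal words $\ell$ that satisfy the conjunction and have $\pi(\ell)=b$. The corresponding *bucket sum* is

$$Y_b=\sum_{\ell\text{ in bucket }b}\tau(\ell)\,\ell=\sum_{I:\ \ell_I\text{ in bucket }b}z^{\omega(I)}\,\ell_I\ \in\ \mathbb F_2[z]^r,\tag{5}$$

where $\omega(I)=\sum_{e\in I}\omega_e$.

**Proposition 4.5.** *If $Z\neq0$ in $\mathbb F_2[z]$, then all $2^k$ bucket sums of a conjunction can be computed in total time $2^{k+p}(n+k+p)^{O(1)}$.*

*Proof.* Append $c_1,\dots,c_{p'}$ to the list $a_1,\dots,a_k$, and let $C=\{k+1,\dots,k+p'\}$ be their indices. We first compute $F_T$ for all nonempty $T\subseteq[k+p']$, by increasing size. The polynomial $Z$ and the matrix $\operatorname{adj}\Lambda$ take polynomial time, and they give the sets of size 1.

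Suppose that all sets of size less than $d$ have been treated, where $d\ge2$. For each $e\in[n]$ and $t\in[k+p']$, define

- $g(S)=F_S\cdot v_e$ if $1\le|S|<d$, and $g(S)=0$ otherwise;
- $f(S)=g(S)$ if $t\in S$, and $f(S)=0$ otherwise.

At every $d$-set $T$ containing $t$, the subset convolution of $f$ and $g$ equals $Q_T(v_e)$. So Lemma 2.2 yields all the values $Q_T(v_e)$ with $|T|=d$. Equation (3) then gives each $F_T$ by an exact division by $Z^2$. We use polynomially many convolutions, and all polynomials involved have degree $O(n\Omega)$.

Finally, the indicator of $\ell(a_i)=0$ is $1+\ell(a_i)$. If $\beta\subseteq[k]$ is the support of $b$, it follows that

$$Y_b=\sum_{\beta\subseteq S\subseteq[k]}F_{S\cup C}.$$

All these superset sums are obtained with $k2^k$ vector additions, by treating one index of $[k]$ at a time. ∎

### 4.3 The algorithm

Let $\mathcal S$ be the set of minimal words satisfying the filter. Membership in $\mathcal S$ can be tested by Gaussian elimination. For $k\ge3$, a *trial of order $k$* does the following.

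1. Draw $a_1,\dots,a_k\in V$ and $\omega\in[\Omega]^n$ uniformly and independently. If $Z=0$ in $\mathbb F_2[z]$, return nothing.
2. Compute all bucket sums for every conjunction of the filter.
3. From each nonzero bucket sum, extract the vector of coefficients of the lowest power of $z$ that occurs. Return those extracted vectors that belong to $\mathcal S$.

**Lemma 4.6.** *Let $D\subseteq\mathcal S$ and $t_k=\min(|\mathcal S|,2^{k-3})$, and define the deficit of $D$ as $\delta(D)=\max(0,t_k-|D|)$. If $D'$ is the union of $D$ and the result of a trial of order $k$, then $\mathbb E[\delta(D')]\le\delta(D)/4$.*

*Proof.* We may assume $\delta(D)>0$. Fix a set $X$ with $D\subseteq X\subseteq\mathcal S$ and $|X|=t_k$. For each $\ell\in X\setminus D$, fix a conjunction that $\ell$ satisfies. Call $\ell$ *lucky* if all of the following hold:

- (a) no other member of $X$ has hash value $\pi(\ell)$;
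- (b) $Z\ne0$ in $\mathbb F_2[z]$;
- (c) for the chosen conjunction and $b=\pi(\ell)$, exactly one set $I$ in (5) has minimum weight.

Two distinct functionals collide with probability $2^{-k}$, so (a) fails with probability at most $1/8$. By Lemma 2.1 applied to the bases of $V$, (b) fails with probability at most $1/16$. Once $\pi$ is fixed, the sets $I$ in (c) form a fixed family, which is nonempty because it contains a basis of $\ker\ell$. So (c) also fails with probability at most $1/16$. Thus $\ell$ is lucky with probability at least $3/4$.

If $\ell$ is lucky, the lowest coefficient of its bucket sum is the nonzero vector $\ell_I$, where $I$ is the set from (c). The trial therefore returns a member of $\mathcal S$ with the same hash value as $\ell$. By (a), this word is not in $D$, and different lucky words give different returned words. Hence $\delta(D')$ is at most the number of unlucky members of $X\setminus D$, whose expectation is at most $\delta(D)/4$. ∎

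*Proof of Theorem 4.1.* We run a search that keeps a set $D$, initially empty, in a trie. It proceeds in stages $k=3,4,\dots$. Stage $k$ performs $r+s$ independent trials of order $k$. Each returned word not yet in $D$ is inserted into $D$ and appended to a queue. If $|D|<2^{k-3}$ at the end of stage $k$, the search halts. Only members of $\mathcal S$ enter the queue, each at most once. Since $|\mathcal S|<2^r$, the search halts after stage $r+3$ at the latest.

*Completeness.* By Lemma 4.6 and Markov's inequality, stage $k$ ends with a positive deficit with probability at most $2^r4^{-(r+s)}$. There are at most $r+1\le2^r$ stages. So with probability at least $1-2^{-s}$, every stage that is executed ends with $|D|\ge t_k$. The last stage then ends with $\min(|\mathcal S|,2^{k-3})\le|D|<2^{k-3}$, which forces $D=\mathcal S$.

*Delay.* By Proposition 4.5, stage $k$ takes at most $2^k\Delta$ steps in every run, where $\Delta$ is $2^p$ times a fixed polynomial in the input size and $s$. We output one word from the queue after every $32\Delta$ steps of the search, and we output the rest of the queue when the search halts.

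It remains to check that the queue is never empty when a word is due. Suppose that the search is in stage $k$ after $32\Delta i$ steps, where $i\ge1$. Stages $3,\dots,k$ take fewer than $2^{k+1}\Delta$ steps in total, so $2^{k-4}>i$. In particular, stage $k-1$ was executed and did not halt the search. Therefore $|D|\ge2^{k-4}>i$, and the $i$-th word is available. ∎

*Remark.* The algorithm uses only polynomially many random bits. If $s$ exceeds the input length, a union bound shows that one random string is correct for all inputs of that length. So a deterministic algorithm with polynomial advice achieves the same delay.

### 4.4 Variants

**Corollary 4.7.** *The following can be listed with randomized polynomial delay:*

1. *the minimal words of a binary linear code, and the circuits, cocircuits and hyperplanes of a binary matroid;*
2. *for fixed $p$, the circuits of a binary matroid that contain $p$ given elements;*
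3. *the minimal solutions of a linear system over $\mathbb F_2$, that is, the minimal models of an affine formula;*
4. *the maximal satisfiable subsystems of a linear system over $\mathbb F_2$.*

*Proof.* For the first item use the filter $\bigvee_e(x_e=1)$. For the second use the conjunction of the equations $x_e=1$ over the given elements.

Now let the system be $Gx=b$. Its minimal solutions correspond to the minimal words with $x_0=1$ in the code $\{(x_0,x):Gx=x_0b\}$. In the code formed by all vectors $(x_0,Gx+x_0b)$, a word with $x_0=1$ marks the equations violated by an assignment. The minimal such words correspond to the complements of the maximal satisfiable subsystems. ∎

The next result gives polynomial delay, in the binary case, for the minimal spanning sets of a flat considered in [KBE+05].

**Proposition 4.8.** *Given vectors $g_1,\dots,g_n$ and $b_1,\dots,b_d$ over $\mathbb F_2$, the minimal sets $E\subseteq[n]$ whose vectors span all of $b_1,\dots,b_d$ can be listed with randomized polynomial delay.*

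*Proof.* We may assume that $g_1,\dots,g_n$ span every $b_i$. Define a tree whose nodes at depth $i\le d$ are sequences $(E_1,\dots,E_i)$, and let $U_i$ be the span of the vectors indexed by $E_1\cup\dots\cup E_i$. For $i<d$, the children of such a node are given by the minimal sets $E_{i+1}$ that span $b_{i+1}$ modulo $U_i$. At least one such set exists, possibly the empty set. These sets correspond to the minimal words with $x_0=1$ in the code

$$\Big\{(x_0,x):\ x_0b_{i+1}+\sum_ex_eg_e\in U_i\Big\},$$

so Theorem 4.1 lists them.

We claim that taking unions is a bijection from the leaves to the required sets. Each $E_{i+1}$ is independent modulo $U_i$, and its vectors sum to $b_{i+1}$ modulo $U_i$. So the union $E$ at a leaf is independent. Let $R_i$ be the support of the unique expansion of $b_i$ in $E$. Then

$$E_i=R_i\setminus(R_1\cup\dots\cup R_{i-1}).\tag{6}$$

Thus every element of $E$ is needed for some $b_i$, and $E$ determines the leaf. Conversely, a minimal set $E$ is independent and equals $\bigcup_iR_i$, and (6) defines a leaf with union $E$.

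Traverse the tree depth first, keeping one suspended enumeration for each level. If one of them ends without any output, an error has occurred and we halt. Between two leaves we wait for $O(d)$ events of these enumerations, so the delay is polynomial. The tree has at most $d\,2^n$ inner nodes, so it suffices to run each enumeration with error parameter $s+n+d$. ∎

## 5 The complexity of enumerating minimal explanations

Throughout this section, $B$ is a finite set of Boolean functions and $\mathcal M\in\{\mathrm{PQ},\mathrm{PC},\mathrm{PT},\mathrm F\}$. We call an enumeration problem *hard* if it has no randomized output-polynomial algorithm with success probability $2/3$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

**Theorem 5.1.** *$\text{Enum-ABD}(B,\mathcal M)$ has randomized polynomial delay if*

1. *$[B]\subseteq\mathsf L$ or $[B]\subseteq\mathsf E$, or*
2. *$[B]\subseteq\mathsf V$ and $\mathcal M\ne\mathrm{PT}$.*

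*In all other cases it is hard.*

**Theorem 5.2.** *$\text{Enum-P-ABD}(B,\mathcal M)$ has randomized polynomial delay if*

1. *$[B]$ is contained in one of $\mathsf V$, $\mathsf E$, $\mathsf N$, $\mathsf L_1$, or*
2. *$[B]\subseteq\mathsf L$ and $\mathcal M\ne\mathrm{PT}$, or*
3. *$[B]\subseteq\mathsf M$ and $\mathcal M\ne\mathrm F$.*

*In all other cases it is hard.*

We treat the affine cases first. Let $\Gamma$ be a system of linear equations. If it is unsatisfiable there is no explanation, so assume that it is satisfiable. Let $\mathcal A$ be the vector space of affine functions on its set of models, and let $\mathbf 1\in\mathcal A$ be the constant function 1. For a literal or linear equation $\psi$, let $\hat\psi\in\mathcal A$ be the function that vanishes exactly where $\psi$ holds. For a set $E$ of literals put $\hat E=\{\hat h:h\in E\}$. Coordinates for these vectors are obtained by solving $\Gamma$. Linear algebra gives two facts:

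- $\Gamma\wedge E$ is unsatisfiable if and only if $\mathbf 1\in\operatorname{span}\hat E$.
- If $\Gamma\wedge E$ is satisfiable, it entails $\psi$ if and only if $\hat\psi\in\operatorname{span}\hat E$.

**Proposition 5.3.** *Let $\Gamma$ be a linear system, $H$ any set of literals, and $\varphi=\psi_1\vee\dots\vee\psi_d$ a disjunction of linear equations. The minimal explanations $E\subseteq H$ can be listed with randomized polynomial delay.*

*Proof.* Let $W$ be the span of the functions $\mathbf 1+\hat\psi_i$, which represent the equations $\neg\psi_i$. Then $\Gamma\wedge E\models\varphi$ if and only if $\mathbf 1\in W+\operatorname{span}\hat E$. For $x=(x_0,(x_h)_{h\in H})$ put

$$\rho(x)=x_0\mathbf 1+\sum_{h\in H}x_h\hat h,$$

and consider the code $\mathcal C=\rho^{-1}(W)$. The minimal sets $E$ with $\Gamma\wedge E\models\varphi$ correspond to the minimal words of $\mathcal C$ with $x_0=1$, via $E=\{h:x_h=1\}$. Consistency with $\Gamma$ passes to subsets, so the minimal explanations are the consistent ones among these sets.

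Such a set $E$ is inconsistent with $\Gamma$ if and only if $\sum_{h\in E'}\hat h=\mathbf 1$ for some $E'\subseteq E$. Minimality forces $E'=E$. Hence $E$ is consistent with $\Gamma$ exactly when $\rho(x)\ne0$. Let $\lambda_1,\dots,\lambda_m$ be the coordinates of $\rho$ in a basis of $\mathcal A$. Apply Theorem 4.1 to $\mathcal C$ and the filter $\bigvee_j\big(x_0=1\wedge\lambda_j(x)=1\big)$, which has width 2. ∎

**Proposition 5.4.** *Let $\Gamma$ be a linear system and $\varphi=\psi_1\wedge\dots\wedge\psi_d$ a conjunction of linear equations. The minimal symmetric explanations can be listed with randomized polynomial delay. So can the minimal positive explanations, provided that $\Gamma\wedge A$ is satisfiable.*

*Proof.* In the positive case every $E\subseteq A$ is consistent with $\Gamma$. So $E$ is an explanation exactly when $\hat E$ spans all the $\hat\psi_i$, and Proposition 4.8 applies.

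In the symmetric case we may assume that $\Gamma\wedge\varphi$ is satisfiable. Regard a set $E$ of literals without complementary pairs as an assignment to a set $X\subseteq A$. We claim that $E$ is an explanation if and only if

- (a) $\hat X$ spans all the $\hat\psi_i$ modulo $\mathbf 1$, and
- (b) $E$ extends to a model of $\Gamma\wedge\varphi$.

Both conditions are necessary by the two facts above. Conversely, (a) makes each $\psi_i$ constant on the models of $\Gamma\wedge E$, and (b) shows that such models exist and that the constant value is true.

Condition (b) passes to subsets. So $E$ is a minimal explanation exactly when (b) holds and $X$ is minimal subject to (a). List these sets $X$ by Proposition 4.8, working in $\mathcal A/\langle\mathbf 1\rangle$. For each $X$, the assignments satisfying (b) form a nonempty affine space. We compute a basis for it and list its points with polynomial delay. ∎

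The other tractable cases have few minimal explanations.

**Proposition 5.5.** *All minimal explanations can be computed in deterministic polynomial time in the following cases:*

1. *symmetric or positive abduction with $[B]\subseteq\mathsf E$ or $[B]\subseteq\mathsf N$;*
2. *symmetric abduction with $[B]\subseteq\mathsf V$ and $\mathcal M\ne\mathrm{PT}$;*
3. *positive abduction with $[B]\subseteq\mathsf V$, or with $[B]\subseteq\mathsf M$ and $\mathcal M\ne\mathrm F$.*

*Proof.* In all three cases, unsatisfiable knowledge bases and constant manifestations are easily recognized and dealt with, so we exclude them.

1. Here $\Gamma$ is equivalent to a conjunction of literals. As $\varphi$ has no variable in $A$, the only possible minimal explanation is $\emptyset$. The manifestation is equivalent to a clause or a term, so $\Gamma\models\varphi$ is easy to test.

2. Write $\Gamma$ as a set of positive clauses and $\varphi$ as a positive clause, each viewed as a set of variables. Let $E$ be consistent with $\Gamma$. By monotonicity, $\Gamma\wedge E\models\varphi$ if and only if some clause $c$ of $\Gamma$ is contained in $\varphi\cup\{x:\neg x\in E\}$. So every minimal explanation has the form $\{\neg x:x\in c\setminus\varphi\}$ for a clause $c$ of $\Gamma$. We test these candidates and keep the minimal ones.

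3. A model of $\Gamma\wedge\neg\varphi$ remains one when all variables of $A$ are set to 1. So again only $\emptyset$ can be a minimal explanation. The manifestation is equivalent to a positive clause or a positive term, and a term can be tested one variable at a time. A monotonic $\Gamma$ entails a positive clause if and only if it is false under the assignment that sets exactly the variables of the clause to 0. ∎

*Proof of Theorems 5.1 and 5.2.* Let $[B]\subseteq\mathsf L$. Manifestations of type PQ, PC and F are disjunctions of linear equations, so Proposition 5.3 applies, with $H$ equal to $A$ or to the set of all literals over $A$. Type PT is covered by Proposition 5.4 in the symmetric case. It is also covered in the positive case when $[B]\subseteq\mathsf L_1$, since the all-ones assignment then satisfies $\Gamma\wedge A$. Proposition 5.5 gives the remaining upper bounds.

In every other case the existence of an explanation is NP-hard or coNP-hard by Theorem 3.2. Suppose that a randomized output-polynomial algorithm exists. Run it for the polynomial time it is allowed on an instance without solutions, and answer "no explanation" exactly when it halts within that time with empty output. This decides existence with error at most $1/3$. Since BPP is closed under complement, $\mathrm{NP}\subseteq\mathrm{BPP}$ follows. ∎

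## 6 Overview of Results

The table shows the complexity of listing the minimal explanations, according to the clone $[B]$. The entry "poly" means deterministic polynomial total time (Proposition 5.5). The entry "delay" means randomized polynomial delay (Propositions 5.3 and 5.4).

| Variant | $\mathcal M$ | inside $\mathsf E$ or $\mathsf N$ | from $\mathsf V_2$ to $\mathsf V$ | $\mathsf L_1,\mathsf L_2$ | $\mathsf L,\mathsf L_0,\mathsf L_3$ | other monotonic | all others |
|---|---|---|---|---|---|---|---|
| symmetric | PQ, PC, F | poly | poly | delay | delay | hard | hard |
| symmetric | PT | poly | hard | delay | delay | hard | hard |
| positive | PQ, PC | poly | poly | delay | delay | poly | hard |
| positive | PT | poly | poly | delay | hard | poly | hard |
| positive | F | poly | poly | delay | delay | hard | hard |

The entries marked "hard" are exactly those for which Theorem 3.2 makes existence hard. In Post's framework, then, asking for all minimal explanations creates no intractable case beyond those of finding one.

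## 7 Concluding Remarks

We have shown that the circuits of a binary matroid, and with them the minimal explanations of affine abduction, can be listed with randomized polynomial delay. Three limitations remain.

First, the algorithm may miss solutions with exponentially small probability, and we have no uniform deterministic algorithm with polynomial delay. Second, its memory grows linearly with the number of solutions found, and we do not know whether polynomial delay and polynomial space can be achieved together. Third, Lemmas 4.2 and 4.3 rely on the field having two elements. This suffices for Boolean knowledge bases, but polynomial delay for the circuits of matroids over other fields is not settled here.
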